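\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\C}{\mathbb C}
\newcommand{\II}{\mathrm{II}_1}
\newcommand{\Esq}{\mathbb E^2}
\newcommand{\U}{\mathcal U}
\newcommand{\one}{\mathbf 1}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\newcommand{\abs}[1]{\left\lvert#1\right\rvert}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{maincor}[mainthm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[An entropy gap for subfactors]{An entropy gap for finite-dimensional\\approximations of a subfactor}
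\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Popa conjectured that the index of an irreducible subfactor of the
hyperfinite $\II$ factor lies in the set $\Esq$ of square norms of
graphs. We do not settle this conjecture, but prove two restrictions in
its direction. First, if an extremal subfactor has index $d\notin\Esq$,
then in every approximation of it by finite-dimensional inclusions a
definite fraction of the edges have local index at least the next
square norm above $d$. No commuting square condition is assumed. This
gives explicit gaps for the relative entropy, for the failure of the
commuting square condition, and for the growth of generating sequences.
Second, an irreducible finite index inclusion of factors of arbitrary
type that is generated by an increasing net of atomic subinclusions has
index in $\Esq$. This uses no trace and no expectations onto the
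subinclusions.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The index of an inclusion of $\II$ factors takes its values in
$\{4\cos^2(\pi/n):n\ge3\}\cup[4,\infty]$, and each of these values
occurs for a subfactor of the hyperfinite factor $R$ \cite{Jones83}.
Above $4$, Jones' examples are reducible. He asked for the set
$\mathcal C(R)$ of finite indices of \emph{irreducible} subfactors of
$R$.

The usual way to build such subfactors is to take limits of commuting
squares of finite-dimensional algebras. This led Popa to ask which
commuting squares fit inside a given subfactor $N\subset M$, beginning
with those formed by a single projection $p$ with $E_N(p)\in\C1$
\cite{Popa89}. C\'aceres has now determined the possible values of
$E_N(p)$ for all extremal inclusions \cite{Caceres}. For index $d>4$
they fill the interval $\{\alpha:d\alpha(1-\alpha)\ge1\}$, so one
projection imposes no arithmetic condition on $d$.

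Subalgebras that are large enough to approximate the whole inclusion
behave differently. Let $\Esq$ be the set of square norms of finite or
infinite bipartite graphs. It contains $[2+\sqrt5,\infty)$, is countable
below $2+\sqrt5$, and misses the interval $(4,4.026\ldots)$
\cite{CDG82,Shearer89,GHJ89}. Pimsner and Popa found that approximation
by commuting squares ties the index of an extremal subfactor to norms of
inclusion matrices \cite{PP86,PP91}. Popa conjectured that
$\mathcal C(R)\subset\Esq$, and he proved that $[M:N]\in\Esq$ for
extremal subfactors that are weakly amenable, a condition formulated
through tracial representations of the inclusion
\cite[Thm.~1.1]{Popa23}.

Two recent papers bear on this conjecture. Wan and Wu proved that
$[16,\infty)\subset\mathcal C(R)$, using squares that commute only
approximately \cite{WanWu}. Bisch and Nicoara constructed hyperfinite
subfactors with principal graph $A_\infty$ that lack the form of
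amenability by which Popa had proposed to prove his conjecture
\cite{BN}. It is therefore of interest to know what can be said about
\emph{arbitrary} finite-dimensional approximations, and whether passing
to type $\mathrm{III}$ offers a way around the obstruction.

\subsection*{Main results}
Let $A\subset B$ be finite-dimensional von Neumann algebras with a
faithful tracial state $\tau$. Write $z_a$ and $w_b$ for the minimal
central projections of $A$ and $B$. The edges of the inclusion graph can
be identified with a family of minimal projections $f\in A'\cap B$ with
sum $1$. We define the \emph{local index} of an edge $f\le z_aw_b$, and
the \emph{local index operator}, by
\[
 J_f=\frac{\tau(z_a)\,\tau(w_b)}{\tau(f)^2},\qquad J=\sum_fJ_f\,f .
\]
For $M_n(\C)\subset M_n(\C)\otimes M_k(\C)$ this gives $J=k^2$.

An \emph{approximating sequence} for an inclusion of $\II$ factors
$N\subset M$ consists of finite-dimensional subalgebras
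$A_n\subset B_n\subset M$ with $A_n\subset N$ such that
\[
 \norm{E_{A_n}(x)-x}_2\to0\quad(x\in N),\qquad
 \norm{E_{B_n}(y)-y}_2\to0\quad(y\in M).
\]
The sequence need not increase, and nothing is assumed about
$E_N(B_n)$. Every inclusion of separable hyperfinite $\II$ factors has
such a sequence. Indeed, take matrix algebras $A_n$ exhausting $N$, and
put $B_n=A_n\otimes L_n$ for a large enough matrix algebra
$L_n\subset A_n'\cap M$.

For $d\ge1$ outside the closed set $\Esq$, let $d_-<d<d_+$ be the
neighboring points of $\Esq$, and put
\[
 \epsilon_d=1-\sqrt{d_-/d}>0 .
\]
In the first gap above $4$ we have $d_-=4$ and
$d_+=\norm{E_{10}}^2=4.026\ldots$

\begin{mainthm}\label{thm:A}
Let $N\subset M$ be an extremal inclusion of $\II$ factors of finite
index $d$, and let $A_n\subset B_n$ be an approximating sequence with
local index operators $J_n$.
\begin{enumerate}
\item For every $L<d$ we have $\tau(\one_{[0,L]}(J_n))\to0$.
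\item If $d\notin\Esq$, then
 $\liminf_n\tau(\one_{[d_+,\infty)}(J_n))\ge\epsilon_d$.
\end{enumerate}
\end{mainthm}

Below, $H(\cdot\,|\,\cdot)$ is the Connes--St{\o}rmer relative entropy
and $du$ is Haar probability measure.

\begin{maincor}\label{cor:B}
In the setting of Theorem~\ref{thm:A}, suppose that $d\notin\Esq$.
\begin{enumerate}
\item The relative entropy jumps in the limit:
 \[
 \liminf_nH(B_n|A_n)\ge H(M|N)+\epsilon_d\log(d_+/d).
 \]
\item The squares fail to commute even on average:
 \[
 \liminf_n\int_{\U(B_n)}\norm{E_N(u)-E_{A_n}(u)}_2^2\,du
 \ge\epsilon_d\Bigl(\frac1d-\frac1{d_+}\Bigr).
 \]
\item Let $\theta\colon M\to N$ be an isomorphism, and let
 $C_n\subset M$ be finite-dimensional subalgebras with
 $\theta(C_n)\subset C_{n+1}$ and $\norm{E_{C_n}(y)-y}_2\to0$ for all
 $y\in M$. Then
 \[
 \liminf_n(\dim C_n)^{1/n}\ge d\,(d_+/d)^{\epsilon_d}>d .
 \]
\end{enumerate}
\end{maincor}

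Thus Popa's conjecture holds for any subfactor with an approximating
sequence that computes its relative entropy, and for any endomorphism
with a generating sequence of the minimal growth rate $d$. The proof
also gives a converse to the continuity of relative entropy along
commuting squares: for every finite index, $H(B_n|A_n)\to H(M|N)$ forces
the integrals in part~(2) to tend to $0$ (Remark~\ref{rem:converse}).

Our second theorem concerns factors of any type. A von Neumann algebra
is \emph{atomic} if it is a direct sum of type $\mathrm I$ factors.

\begin{mainthm}\label{thm:C}
Let $N\subset M$ be an inclusion of factors with $N'\cap M=\C1$, and let
$E\colon M\to N$ be a normal conditional expectation of finite index
$d$. Suppose that $M$ is generated by an increasing net of atomic von
Neumann subalgebras $B_i$ with $E(B_i)\subset B_i$. Let $\Lambda_i$ be
the inclusion graph of $E(B_i)\subset B_i$. Then
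\[
 d=\sup_i\norm{\Lambda_i}^2\in\Esq .
\]
\end{mainthm}

The $B_i$ may be infinite-dimensional, the squares may be degenerate,
and no normal expectation of $M$ onto $B_i$ is required. In particular
the $B_i$ need not be invariant under any modular group, so the
statement does not reduce to the tracial case by passing to the
continuous core.

\subsection*{Scope and earlier work}
These results fall short of the conjecture. They do not exclude an
irreducible subfactor of $R$ with index in $(4,4.026)$. They describe
what all its approximations would have to look like.

The closest earlier work is \cite{PP86,PP91,Popa23}. We regard the
qualitative square norm obstruction for $\II$ subfactors approximated by
exact or approximate commuting squares as due to Pimsner and Popa. The
non-strict inequality $\liminf H(B_n|A_n)\ge H(M|N)$ is also the
familiar semicontinuity of relative entropy. What we add is the
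edge-by-edge statement of Theorem~\ref{thm:A} for arbitrary
approximations, the explicit gaps, and the removal of traces in
Theorem~\ref{thm:C}.

\subsection*{Strategy of the proofs}
Part~(1) of Theorem~\ref{thm:A} is a rank count, in the spirit of the
dimension bound for rectangles in \cite{Caceres}. Approximate a Jones
projection inside $B_n$ and compress it to one edge. The Jones relation
bounds the norm of the compression, the trace bounds its rank, and
extremality prescribes its trace. The three are compatible only if
$J_f\ge d$, up to small errors. For part~(2), the edges with $J_f<d_+$
form a graph of square norm less than $d_+$, hence at most $d_-$. Such a
graph cannot carry almost all of the trace.

For Theorem~\ref{thm:C}, suppose that the norms of the graphs stay below
$\sqrt d$. A positive superharmonic function on $\Lambda_i$ then
produces a bounded element of the relative commutant on which $E$ and
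the dual averaging map have opposite signs. These inequalities survive a
weak limit, which is therefore not a scalar. The idea of finding a
relative commutant at the boundary of a transient walk comes from
Izumi's work on product actions of quantum groups \cite{Izumi02}.

\subsection*{Organization}
Section~\ref{sec:prelim} fixes notation. Theorem~\ref{thm:A} is proved
in Section~\ref{sec:local}, Corollary~\ref{cor:B} in
Section~\ref{sec:gaps}, and Theorem~\ref{thm:C} in
Section~\ref{sec:anytype}. Section~\ref{sec:final} discusses the
remaining problem.

\section{Preliminaries}\label{sec:prelim}

\subsection{Conventions}
Subalgebras are unital. In a tracial algebra, $E_P$ is the
trace-preserving expectation onto $P$, and $\norm y_2=\tau(y^*y)^{1/2}$.
Graphs may have multiple edges. The norm of a graph of bounded degree is
the supremum of the norms of its finite subgraphs. Thus $\Esq$ is the
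closure of the set of square norms of finite bipartite graphs; see
\cite{GHJ89} and \cite[\S1]{Popa23}.

\subsection{Extremality}
Let $N\subset M$ be $\II$ factors of finite index $d$, and put
$\lambda=d^{-1}$. Let $M_1=\langle M,e_N\rangle$ be the basic
construction. We use the following facts from \cite{Jones83,PP86}; see
also \cite[1.2.2--1.2.5]{Popa94}. There is a projection $e\in M$ with
$E_N(e)=\lambda1$. We have $T\le d\,E_M(T)$ for positive $T\in M_1$. If
$N\subset M$ is extremal, then
\begin{equation}\label{eq:extremal}
 E_{N'\cap M}(e)=\lambda1,\qquad E_{M'\cap M_1}(e_N)=\lambda1,\qquad
 H(M|N)=\log d .
\end{equation}
Irreducible inclusions are extremal.

\begin{lemma}\label{lem:approx}
Let $P\subset Q$ be tracial von Neumann algebras, and let
$P_n\subset P$ be finite-dimensional subalgebras with
$\norm{E_{P_n}(x)-x}_2\to0$ for all $x\in P$.
\begin{enumerate}
\item Every unitary of $P$ is a $\norm\cdot_2$-limit of unitaries
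 $v_n\in P_n$, and likewise for projections.
\item If $y\in Q$ and $E_{P'\cap Q}(y)=c1$, then
 $\norm{E_{P_n'\cap Q}(y)-c1}_2\to0$.
\end{enumerate}
\end{lemma}
\begin{proof}
For a unitary $v$, write $x_n=E_{P_n}(v)=v_n\abs{x_n}$ with
$v_n\in\U(P_n)$. Then
$\norm{v_n-x_n}_2\le\norm{1-x_n^*x_n}_2\to0$. For a projection $p$, put
$x_n=E_{P_n}(p)$ and $p_n=\one_{[1/2,1]}(x_n)$. Then
$\norm{p_n-x_n}_2\le2\norm{x_n-x_n^2}_2\to0$.

For (2), fix $\eta>0$. The element $E_{P'\cap Q}(y)$ lies in the
$\norm\cdot_2$-closed convex hull of the conjugates $vyv^*$ with
$v\in\U(P)$. So some convex combination of these is within $\eta$ of
$c1$. By (1), for large $n$ the same holds with unitaries of $P_n$ and
with $2\eta$ in place of $\eta$. Now apply the contraction
$E_{P_n'\cap Q}$, which is invariant under conjugation by $\U(P_n)$.
\end{proof}

\subsection{Finite-dimensional inclusions}\label{sec:fd}
Let $A=\bigoplus_aM_{n_a}(\C)\subset B=\bigoplus_bM_{n_b}(\C)$, with
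multiplicities $\Lambda_{ab}$, and let $\tr_a$, $\tr_b$ be the
normalized traces of the summands. For each edge $f\le z_aw_b$ choose an
$A$-linear isometry $V_f\colon\C^{n_a}\to\C^{n_b}$ with $V_fV_f^*=f$. In
any formula involving $f$, the letters $a$ and $b$ denote its endpoints.
Put
\[
 \beta_f=\frac{\tau(f)}{\tau(z_a)},\qquad
 \gamma_f=\frac{\tau(f)}{\tau(w_b)}=\frac{n_a}{n_b},\qquad\text{so that}\qquad
 J_f=\frac1{\beta_f\gamma_f}.
\]
The $\beta_f$ sum to $1$ over the edges at a vertex $a$, and the
$\gamma_f$ sum to $1$ over the edges at a vertex $b$. In particular
$J_f\ge\Lambda_{ab}^2\ge1$. The expectation onto $A$ is
\begin{equation}\label{eq:EA}
 E_A(y)z_a=\sum_{f\le z_a}\beta_fV_f^*yV_f\qquad(y\in B).
\end{equation}
We regard the set of edges as a probability space with $\pi(f)=\tau(f)$.
For example, $\tau(\one_{[L,\infty)}(J))=\pi(J\ge L)$.

In this notation, the entropy formula of Pimsner and Popa
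\cite[Thm.~6.2]{PP86} reads
\begin{equation}\label{eq:PPentropy}
 H(B|A)=\sum_f\tau(f)\log K_f,\qquad
 K_f=J_f\min(1,n_a/\Lambda_{ab}).
\end{equation}

\section{Proof of Theorem A}\label{sec:local}

\subsection{A rank bound on one edge}

\begin{lemma}\label{lem:rank}
Let $p\in B$ be a projection, let $\mu>0$, and put
$g=\one_{[0,\mu]}(E_A(p))\in A$. Then for every edge $f$,
\begin{equation}\label{eq:rank}
 \frac{\tau(fp)}{\tau(f)}\le\mu J_f\,\tr_b(p)+\tr_a(1-g).
\end{equation}
\end{lemma}
\begin{proof}
Put $x=V_f^*pV_f\in M_{n_a}(\C)$. Then $0\le x\le1$ and
$\tr_a(x)=\tau(fp)/\tau(f)$. Every term of \eqref{eq:EA} is positive for
$y=p$, so $\beta_fx\le E_A(p)z_a$. Compressing by $g$ gives
$\norm{gxg}\le\mu/\beta_f$. The rank of $gxg$ is at most the rank of
$pw_b$, which is $n_b\tr_b(p)$. Hence
\[
 \tr_a(gxg)\le\frac\mu{\beta_f}\cdot\frac{n_b\tr_b(p)}{n_a}
 =\mu J_f\,\tr_b(p).
\]
Finally, $\tr_a(x)-\tr_a(gxg)=\tr_a((1-g)x)\le\tr_a(1-g)$.
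\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}(1)]
Let $L<d$, and choose $\mu>\lambda$ with $\mu L<1$. We may assume $L>0$.
By Lemma~\ref{lem:approx}(1) there are projections $p_n\in B_n$ with
$\norm{p_n-e}_2\to0$. Put $g_n=\one_{[0,\mu]}(E_{A_n}(p_n))$. On the
probability space $\pi_n$ of edges of $A_n\subset B_n$, consider the
random variables
\[
 X_n(f)=\frac{\tau(fp_n)}{\tau(f)},\qquad Y_n(f)=\tr_b(p_n),\qquad
 Z_n(f)=\tr_a(1-g_n).
\]

The variable $X_n$ is the expectation of $p_n$ onto the span of the
edges, which is a subalgebra of $A_n'\cap M$. By \eqref{eq:extremal} and
Lemma~\ref{lem:approx}(2) with $P=N$, we get $X_n\to\lambda$ in $L^2$.

The variable $Y_n$ is the expectation of $p_n$ onto the center of $B_n$,
which is a subalgebra of $B_n'\cap M$. Since $M$ is a factor,
Lemma~\ref{lem:approx}(2) with $P=M$ gives $Y_n\to\lambda$ in $L^2$.

Since $A_n\subset N$, we have $E_{A_n}(e)=\lambda1$. By Chebyshev's
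inequality, the mean of $Z_n$ satisfies
\[
 \tau(1-g_n)\le(\mu-\lambda)^{-2}\norm{p_n-e}_2^2\to0 .
\]

On the event $J_n\le L$, Lemma~\ref{lem:rank} gives
$X_n\le\mu LY_n+Z_n$, and hence
\[
 0<\lambda(1-\mu L)\le\abs{X_n-\lambda}+\abs{Y_n-\lambda}+Z_n .
\]
The right side tends to $0$ in $L^1$, so $\pi_n(J_n\le L)\to0$.
\end{proof}

\subsection{The subgraph of small local index}

\begin{lemma}\label{lem:subgraph}
Let $S$ be a nonempty set of edges of $A\subset B$, and let $\Lambda_S$
be the graph formed by these edges. Then
\[
 \sum_{f\in S}\tau(f)\sqrt{J_f}\ \le\ \norm{\Lambda_S}\ \le\
 \max_{f\in S}\sqrt{J_f}.
\]
\end{lemma}
\begin{proof}
The norm $\norm{\Lambda_S}$ is the supremum of
$\sum_{f\in S}\xi_a\eta_b$ over nonnegative unit vectors $\xi$ and
$\eta$. The choice $\xi_a=\tau(z_a)^{1/2}$, $\eta_b=\tau(w_b)^{1/2}$
gives the lower bound. For the upper bound, write
$\xi_a\eta_b=\sqrt{J_f}\,(\sqrt{\beta_f}\,\xi_a)(\sqrt{\gamma_f}\,\eta_b)$.
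Then apply the Cauchy--Schwarz inequality, using
$\sum_f\beta_f\xi_a^2=\sum_f\gamma_f\eta_b^2=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}(2)]
Let $S_n$ be the set of edges of $A_n\subset B_n$ with $J_f<d_+$. This
set is finite, so Lemma~\ref{lem:subgraph} gives
$\norm{\Lambda_{S_n}}^2<d_+$. If $S_n$ is nonempty, the left side
belongs to $\Esq$. Hence in all cases
$\norm{\Lambda_{S_n}}^2\le d_-$. For $0<L<d$, the lower bound of
Lemma~\ref{lem:subgraph} now gives
\[
 \sqrt L\,\bigl(\pi_n(S_n)-\pi_n(J_n\le L)\bigr)\le\sqrt{d_-}.
\]
By part~(1), $\limsup_n\pi_n(S_n)\le\sqrt{d_-/L}$. Let $L$ increase to
$d$.
\end{proof}

\section{Entropy, commuting squares and growth}\label{sec:gaps}

In this section $N\subset M$ is extremal of finite index $d$, and
$A_n\subset B_n$ is an approximating sequence. We do not yet assume that
$d\notin\Esq$.

\subsection{Relative entropy}

\begin{proposition}\label{prop:entropy}
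For every $L>d$,
\[
 H(B_n|A_n)\ge\log d+\log(L/d)\,\pi_n(J_n\ge L)-o(1).
\]
\end{proposition}
\begin{proof}
We first show that $\pi_n(n_a\le k)\to0$ for every integer $k\ge1$.
Choose a projection $q\in N$ of trace $1/(2k)$, and projections
$q_n\in A_n$ converging to it. Since $N$ is a factor,
Lemma~\ref{lem:approx}(2) shows that the random variable $\tr_a(q_n)$
tends to $1/(2k)$ in $L^2$. If $n_a\le k$, then $\tr_a(q_n)$ is either
$0$ or at least $1/k$. This proves the claim.

If $\Lambda_{ab}\le n_a$, then $K_f=J_f$ in \eqref{eq:PPentropy}.
Otherwise $J_f\ge\Lambda_{ab}^2$ gives $K_f\ge n_a^2$. So always
$K_f\ge\min(J_f,n_a^2)\ge1$.

Fix $0<L'<d$. By the claim and Theorem~\ref{thm:A}(1), outside an event
of probability $o(1)$ we have $n_a^2\ge L$ and $J_f>L'$. There
\[
 \log K_f\ge\log L'+\log(L/L')\,\one_{\{J_f\ge L\}},
\]
while $\log K_f\ge0$ on the exceptional event. Sum against $\pi_n$, and
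let $L'$ increase to $d$.
\end{proof}

\subsection{The commuting square condition on average}
Put
\[
 \Delta_n=\int_{\U(B_n)}\norm{E_N(u)-E_{A_n}(u)}_2^2\,du .
\]
The next result shows that $\Delta_n$ is asymptotically determined by
the abstract tracial inclusion $A_n\subset B_n$, regardless of its
position in $N\subset M$.

\begin{proposition}\label{prop:defect}
We have $\Delta_n=d^{-1}-\tau(J_n^{-1})+o(1)$.
\end{proposition}
\begin{proof}
Since $A_n\subset N$, the integrand equals
$\norm{E_N(u)}_2^2-\norm{E_{A_n}(u)}_2^2$. We integrate the two terms
separately.

\emph{The expectation onto $A_n$.} Let $u$ be a Haar random unitary of
$B_n$. The matrices $u_f=V_f^*uV_f$ for distinct edges are
uncorrelated, because replacing $u$ by $u(1-2f)$ changes the sign of
$u_f$ and fixes the others. Each entry of $u_f$ has mean square $1/n_b$,
so the mean of $\tr_a(u_f^*u_f)$ is $n_a/n_b=\gamma_f$. By
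\eqref{eq:EA},
\[
 \int\norm{E_{A_n}(u)}_2^2\,du=\sum_f\tau(z_a)\beta_f^2\gamma_f
 =\sum_f\tau(f)\beta_f\gamma_f=\tau(J_n^{-1}).
\]

\emph{The expectation onto $N$.} Define a state on
$M_1\subset B(L^2(M))$ by
\[
 \psi_n(T)=\int_{\U(B_n)}\langle T\hat u,\hat u\rangle\,du .
\]
Then $\psi_n(e_N)=\int\norm{E_N(u)}_2^2\,du$. The state $\psi_n$
restricts to $\tau$ on $M$. So the inequality $T\le d\,E_M(T)$ gives
$\psi_n\le d\tau$, and hence $\abs{\psi_n(T)}\le d\norm T_2$ for
self-adjoint $T$.

The state $\psi_n$ is also invariant under conjugation by $\U(B_n)$.
Averaging over this compact group gives
\[
 \abs{\psi_n(e_N)-\lambda}
 =\bigl|\psi_n\bigl(E_{B_n'\cap M_1}(e_N)-\lambda1\bigr)\bigr|
 \le d\,\norm{E_{B_n'\cap M_1}(e_N)-\lambda1}_2 .
\]
The right side tends to $0$ by \eqref{eq:extremal} and
Lemma~\ref{lem:approx}(2), applied with $P=M$ and $Q=M_1$.
\end{proof}

\subsection{Proof of Corollary B}
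Part~(1) follows from Proposition~\ref{prop:entropy} with $L=d_+$,
Theorem~\ref{thm:A}(2), and $H(M|N)=\log d$.

For part~(2), the function $d^{-1}-J_n^{-1}$ is bounded, and its
negative part tends to $0$ in probability by Theorem~\ref{thm:A}(1). On
the event $J_n\ge d_+$ it is at least $d^{-1}-d_+^{-1}$. Now use
Proposition~\ref{prop:defect} and Theorem~\ref{thm:A}(2).

For part~(3), define for a finite-dimensional tracial algebra
$A=\bigoplus_aM_{n_a}(\C)$
\[
 D(A)=\sum_a\tau(z_a)\log\frac{n_a^2}{\tau(z_a)} .
\]
By concavity of the logarithm, $D(A)\le\log\dim A$. Since
$\tau(f)=\tau(w_b)n_a/n_b$, we have
\[
 J_f=\frac{n_b^2}{\tau(w_b)}\cdot\frac{\tau(z_a)}{n_a^2}.
\]
Together with \eqref{eq:PPentropy}, this gives
\[
 D(B)-D(A)=\tau(\log J)\ge H(B|A).
\]
The isomorphism $\theta$ preserves the trace. Hence
$D(\theta(C_n))=D(C_n)$, and $\theta(C_n)\subset C_{n+1}$ is an
approximating sequence for $N\subset M$. By part~(1),
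\[
 \liminf_n\bigl(D(C_{n+1})-D(C_n)\bigr)\ge\log d+\epsilon_d\log(d_+/d).
\]
Summing over $n$ gives the same lower bound for $\liminf_nD(C_n)/n$, and
hence for $\liminf_nn^{-1}\log\dim C_n$. \qed

\begin{remark}\label{rem:converse}
For any finite $d$, Theorem~\ref{thm:A}(1) and
Proposition~\ref{prop:defect} show that $\Delta_n\to0$ if and only if
$J_n\to d$ in probability. By Proposition~\ref{prop:entropy}, this
holds whenever $H(B_n|A_n)\to H(M|N)$. The same telescoping as above
shows that $\liminf(\dim C_n)^{1/n}\ge d$ in all cases.
\end{remark}

\section{Factors of arbitrary type}\label{sec:anytype}

In this section we prove Theorem~\ref{thm:C}. A finite index expectation
between factors has a finite quasi-basis \cite{Kosaki86,PP86}. This
means that there are $m_1,\dots,m_k\in M$ with
\[
 y=\sum_jm_jE(m_j^*y)\quad(y\in M),\qquad\sum_jm_jm_j^*=d\,1 .
\]
It follows that the Gram matrix $G=(E(m_j^*m_l))_{j,l}$ is a projection.
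The matrix $(m_j^*m_l)_{j,l}$ has norm $d$, so expanding $y$ in the
quasi-basis gives
\begin{equation}\label{eq:PP}
 y^*y\le d\sum_jE(y^*m_j)E(m_j^*y)=d\,E(y^*y).
\end{equation}
The same holds for $E\otimes\mathrm{id}$ on $M\otimes M_r(\C)$, for
every $r$. Put $\delta=\sqrt d$.

\subsection{The weighted graph of an atomic subinclusion}
Let $B=\bigoplus_bB(\mathcal H_b)$ be an atomic subalgebra of $M$ with
$E(B)\subset B$. Then $A=E(B)=B\cap N$ is the range of a normal
expectation on $B$, so it is atomic as well \cite{Tomiyama59}. Write
$A=\bigoplus_aB(\mathcal H_a)$, and let $z_a$, $w_b$ be the minimal
central projections of $A$ and $B$.

We have $z_aBz_a=B(\mathcal H_a)\mathbin{\overline\otimes}z_a(A'\cap B)$.
On this algebra $E$ is the slice map given by a faithful normal state of
the atomic algebra $z_a(A'\cap B)$. Diagonalize the density of this
state. We obtain minimal projections $f\in A'\cap B$ with sum $1$,
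$A$-linear isometries $V_f\colon\mathcal H_a\to\mathcal H_b$ with
$V_fV_f^*=f$, and numbers $\beta_f>0$ such that
\begin{equation}\label{eq:Eatomic}
 E(y)z_a=\sum_{f\le z_a}\beta_fV_f^*yV_f\quad(y\in B),\qquad
 \sum_{f\le z_a}\beta_f=1 .
\end{equation}
The projections $f$ are the edges of the inclusion graph $\Lambda$. In
this section we put
\[
 \gamma_f=\frac1{d\beta_f}.
\]

\begin{lemma}\label{lem:weights}
For every $b$ we have $\sum_{f\le w_b}\gamma_f\le1$. Consequently
$d^{-1}\le\beta_f\le1$, all degrees of $\Lambda$ are at most $d$, and
$\norm\Lambda\le\delta$.
\end{lemma}
\begin{proof}
Let $S$ be a finite set of edges at $b$. After tensoring with a matrix
algebra, we can choose unit vectors $\eta_f\in\mathcal H_a$ for
$f\in S$, orthogonal whenever they belong to the same $\mathcal H_a$.
Put
\[
 \xi=\sum_{f\in S}\beta_f^{-1/2}V_f\eta_f\in\mathcal H_b,\qquad
 s=\norm\xi^2=\sum_{f\in S}\beta_f^{-1},
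\]
and let $y=\langle\,\cdot\,,\xi\rangle\xi\in B$. By \eqref{eq:Eatomic},
$E(y)$ is the sum of the rank one projections onto the vectors
$\eta_f$. Hence $\langle E(y)\xi,\xi\rangle=s$, while
$\langle y\xi,\xi\rangle=s^2$. Now \eqref{eq:PP} gives $s\le d$, which
is the first assertion.

The bounds on $\beta_f$ and on the degrees follow. The bound on the norm
follows from the Cauchy--Schwarz argument of Lemma~\ref{lem:subgraph},
since $\beta_f\gamma_f=d^{-1}$.
\end{proof}

\begin{lemma}\label{lem:bessel}
Let $v_1,\dots,v_k\in B$ satisfy $(E(v_j^*v_l))_{j,l}\le1$. Then for
every edge $f\le w_b$,
\[
 \sum_jv_jfv_j^*\le d\,\gamma_f\,w_b .
\]
\end{lemma}
\begin{proof}
For $y\in B$ put $c_j=E(v_j^*y)$ and $y_0=y-\sum_jv_jc_j$. Expanding
$E(y_0^*y_0)\ge0$ and using the bound on the Gram matrix gives Bessel's
inequality
\[
 \sum_jc_j^*c_j\le E(y^*y).
\]
Take $y=TV_f^*$, where $T\colon\mathcal H_a\to\mathcal H_b$ is any
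bounded operator. By \eqref{eq:Eatomic}, $c_j=\beta_fV_f^*v_j^*T$ and
$E(y^*y)=\beta_fT^*T$. Therefore
\[
 \beta_f\,T^*\Bigl(\sum_jv_jfv_j^*\Bigr)T\le T^*T .
\]
Since $T$ is arbitrary and $\beta_f^{-1}=d\gamma_f$, the lemma follows.
\end{proof}

\subsection{An element of the relative commutant}

\begin{proposition}\label{prop:certificate}
Suppose that $\norm\Lambda<r<\delta$. Put $c=\log(\delta/r)>0$ and
$C=1+\log d$. There is a self-adjoint $x\in A'\cap B$ with
$\norm x\le\log d$ such that
\begin{equation}\label{eq:certificate}
 E(x)\le-c1,\qquad\sum_jv_j(C1-x)v_j^*\le d\,(C-c)1
\end{equation}
for every family $v_1,\dots,v_k\in B$ as in Lemma~\ref{lem:bessel}.
\end{proposition}
\begin{proof}
\emph{Step 1: a superharmonic function.} Regard $\Lambda$ as the
symmetric adjacency operator on all vertices. On each connected
component choose a vertex $o$, and put
\[
 h=\sum_{n\ge0}r^{-n}\Lambda^n\one_{\{o\}} .
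\]
The series converges in $\ell^2$. The function $h$ is strictly positive
and satisfies $\Lambda h\le rh$. In particular
$r^{-1}\le h(b)/h(a)\le r$ along every edge. Define
\[
 x=\sum_fx_ff,\qquad
 x_f=\log\frac{h(b)}{\delta\beta_fh(a)}=-\log\frac{h(a)}{\delta\gamma_fh(b)}.
\]
Since $\delta^{-1}\le\delta\beta_f\le\delta$, we have
$\abs{x_f}\le\log(r\delta)\le\log d$.

\emph{Step 2: the first inequality.} At a vertex $a$, concavity of the
logarithm gives
\[
 \sum_{f\le z_a}\beta_fx_f\le\log\frac{(\Lambda h)(a)}{\delta h(a)}\le-c .
\]
By \eqref{eq:Eatomic}, the left side is the value of $E(x)$ on $z_a$.

\emph{Step 3: the second inequality.} At a vertex $b$, put
$\sigma=\sum_{f\le w_b}\gamma_f\in(0,1]$. Concavity gives
\[
 \sum_{f\le w_b}\gamma_f(C-x_f)
 \le\sigma C+\sigma\log\frac{(\Lambda h)(b)}{\sigma\delta h(b)}
 \le\sigma(C-c)-\sigma\log\sigma .
\]
We have $r>\norm\Lambda\ge1$, so $c\le\log d$ and $C-c\ge1$. The last
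expression is therefore increasing in $\sigma\in(0,1]$, and it is at
most $C-c$. All the numbers $C-x_f$ are positive, so
Lemma~\ref{lem:bessel} yields
\[
 \sum_jv_j(C1-x)v_j^*
 \le d\sum_b\Bigl(\sum_{f\le w_b}\gamma_f(C-x_f)\Bigr)w_b
 \le d\,(C-c)1 .\qedhere
\]
\end{proof}

\subsection{Conclusion of the proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
By Lemma~\ref{lem:weights}, $\sup_i\norm{\Lambda_i}\le\delta$. Suppose
the inequality is strict, and choose $r$ with
$\sup_i\norm{\Lambda_i}<r<\delta$. Let $x_i\in E(B_i)'\cap B_i$ be given
by Proposition~\ref{prop:certificate}. The constants $c$ and $C$ do not
depend on $i$.

By Kaplansky's density theorem, after passing to a subnet there are
uniformly bounded $u_{i,j}\in B_i$ converging $*$-strongly to $m_j$.
Their Gram matrices $G_i=(E(u_{i,j}^*u_{i,l}))_{j,l}$ converge strongly
to the projection $G$. Let $\phi(t)=\max(1,t)^{-1/2}$, and put
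\[
 (v_{i,1},\dots,v_{i,k})=(u_{i,1},\dots,u_{i,k})\,\phi(G_i).
\]
These elements lie in $B_i$, and their Gram matrix is
$\phi(G_i)G_i\phi(G_i)\le1$. Since $\phi(G)=1$, we still have
$v_{i,j}\to m_j$ boundedly and $*$-strongly.

Pass to a further subnet along which $x_i$ converges $\sigma$-weakly,
say to $x$. The algebras $E(B_i)$ increase and generate $N$, so
$x\in N'\cap M$. Hence $x=t1$ for a real number $t$.

By normality of $E$, the first inequality in \eqref{eq:certificate}
gives $t\le-c$. The second also passes to the limit, because
$v_{i,j}^*\to m_j^*$ strongly and $x_i\to x$ weakly, both boundedly. It
gives
\[
 d\,(C-t)1=\sum_jm_j(C1-x)m_j^*\le d\,(C-c)1,
\]
so $t\ge c$. This contradicts $c>0$. Therefore
$d=\sup_i\norm{\Lambda_i}^2$, and $d\in\Esq$ because $\Esq$ is closed.
\end{proof}

\begin{remark}
Irreducibility was used only through the identity
$E(x)=d^{-1}\sum_jm_jxm_j^*$ for $x\in N'\cap M$. This identity holds
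for the expectation of minimal index \cite{Hiai88}. So
Theorem~\ref{thm:C} remains true for reducible inclusions, provided $E$
is the minimal expectation.
\end{remark}

\section{The remaining problem}\label{sec:final}

\begin{remark}[The construction of Wan and Wu]
The approximation criterion of \cite[Prop.~2.1]{WanWu} produces
irreducible subfactors with an approximating sequence satisfying
\[
 \sup\{\norm{E_N(y)-E_{A_n}(y)}_2:y\in B_n,\ \norm y\le1\}\to0 .
\]
Its authors expect that their bound $16$ can be lowered. By
Corollary~\ref{cor:B}(2), no choice of graphs and embeddings in that
criterion can give an index outside $\Esq$. The same is true if the
uniform estimate is weakened to convergence in mean square over
$\U(B_n)$.
\end{remark}

\begin{remark}[What a counterexample must look like]
Suppose that $N\subset R$ is irreducible with $4<d<\norm{E_{10}}^2$. By
Theorem~\ref{thm:A}, in every approximating sequence the edges of local
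index at least $\norm{E_{10}}^2$ carry trace at least
$1-2/\sqrt d-o(1)$. By Theorem~\ref{thm:C}, an irreducible inclusion of
injective factors of any type with this index is not generated by an
increasing net of $E$-invariant atomic subalgebras.

These statements do not conflict with hyperfiniteness. The approximating
sequences that hyperfiniteness supplies have $J_n=\dim L_n$, in the
notation of the introduction, and this may tend to infinity. We do not
know whether an index in the gap is excluded already by the existence of
an approximating sequence with $\sup_n\norm{J_n}<\infty$.
\end{remark}

\end{document}
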